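# Separation of estimation and control for cyber-physical systems under moving sensor attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A feedback loop closed over a network can be fed false measurements, and the falsified sensors need not be the same from one instant to the next. Fawzi, Tabuada and Diggavi proved a separation principle for a fixed set of attacked sensors, assuming that the closed loop decays faster than every mode of the plant. This paper removes both restrictions.

The first part treats estimation. For any closed, shift-invariant family of attack patterns, an eigenvector test decides whether the modes above a given modulus can be recovered. Moving between sensors gains the attacker nothing unless the ratio of two distinct eigenvalues is a root of unity. In that exceptional case it can defeat every decoder, and the test becomes coNP-hard even for simple eigenvalues.

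The second part treats control. We prove separation at every decay rate, with robustness to noise, and determine the best achievable rate. For almost every plant we give a recursive controller that tolerates an arbitrarily changing minority of attacked sensors. Its cost is polynomial in the dimensions, the inverse spectral gaps and the logarithm of a condition number.

## I. Introduction

Power grids, water networks and industrial plants are regulated by controllers that receive their measurements over communication networks. An intruder who alters these measurements can make the controller itself damage the plant. If the intruder has captured physical devices, the corrupted sensors may stay the same for a long time. If the intruder tampers with packets in transit, they can change at every sample. A designer needs to know which plants can still be stabilized, how fast, and at what computational cost.

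**Previous work on control and estimation under sensor attacks.** Fawzi, Tabuada and Diggavi [1] consider a fixed unknown set of $q$ attacked sensors. Their main theorem assumes an output feedback that guarantees $\|x^{(t)}\|\le\kappa\alpha^t\|x^{(0)}\|$, with $\alpha$ below the modulus of *every* eigenvalue of the plant. It concludes that the state can be decoded. The hypothesis is restrictive: it requires the controller to speed up even the fastest stable mode.

The fixed-set problem is now well understood. Exact decoding is possible if and only if the plant stays observable after any $2q$ sensors are removed [1]–[3]. Nakahira and Mo [4] showed that bounded estimation error is possible if and only if it stays detectable. Controllers based on banks of observers appear in [5]. Mao, Mitra, Sundaram and Tabuada [6] proved that decoding is NP-hard in general, but polynomial when all eigenvalues have geometric multiplicity one. These constructions need some sensors to remain honest throughout an observation window, which a moving attacker can prevent. The recent survey [7] also concentrates on fixed sets.

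For moving attacks, the closest result is due to Chang, Hu and Tomlin [8]. They prove that the fixed-set condition still makes the state unique when the eigenvalues are distinct, real and positive. Their decoder is an $\ell_1$ relaxation, and uniqueness alone does not make such a relaxation exact. The estimators of [9], [10] handle moving attacks under sufficient conditions. To our knowledge, neither an exact spectral criterion for general plants nor an efficient controller attaining the exact threshold was available.

Two ideas used here come from the study of *lost* measurements, whose locations are known to the receiver. Park and Sahai [11], [12] identified the role of eigenvalues whose ratios are roots of unity, which they call eigenvalue cycles. Jungers, Kundu and Heemels [13] combined the Skolem–Mahler–Lech theorem with compactness to study observability under constrained losses. The proof of Proposition 1 adapts that combination to errors at unknown locations.

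**Contributions and outline.** The results fall into two parts.

1. Section III concerns *estimation*. It gives an exact criterion for general attack models, identifies the matrices $A$ for which movement can help the attacker, and proves a hardness result. It then constructs an efficient decoder that reads different modes at different times.
2. Section IV concerns *control*. Theorem 1 turns the separation theorem of [1] into an equivalence for every plant, rate and attack model. For fixed sets and rate one, its sensor condition is that of [4]. Theorem 2 attains the same threshold against moving attacks with a recursive controller, whose cost is exponential only in the number of eigenvalues sharing a modulus.

## II. The setting and notations

**The setting.** We study the system

$$
x^{(t+1)}=Ax^{(t)}+Bu^{(t)}+w^{(t)},\qquad y^{(t)}=Cx^{(t)}+\nu^{(t)}+e^{(t)},\tag{1}
$$

with $x^{(t)}\in\mathbb R^n$, $u^{(t)}\in\mathbb R^m$ and $y^{(t)}\in\mathbb R^p$. The signals $w,\nu$ are noise, and $e$ is the attack. An *output-feedback law* computes $u^{(t)}$ as a function of $y^{(0)},\dots,y^{(t)}$.

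A *pattern* is a sequence $K=(K_t)_{t\ge0}$ of subsets of $\{1,\dots,p\}$.

**Definition 1.** An *attack model* is a nonempty set $\mathcal K$ of patterns that is closed in the product topology and contains $(K_{t+1})_{t\ge0}$ whenever it contains $K$. An attack $e$ is *admissible* if some $K\in\mathcal K$ satisfies $\operatorname{supp}(e^{(t)})\subset K_t$ for all $t$.

The attack values are unrestricted. The model $\mathrm{Fix}_q$ of [1] consists of the constant patterns with $|K_t|\le q$. The model $\mathrm{Mov}_q$ consists of *all* patterns with $|K_t|\le q$. Other models impose a dwell time, or allow $q\tau$ corrupted readings in any $\tau$ consecutive steps.

**Notations.** We write $C_i$ for row $i$ of $C$. For a vector $y$, $\|y\|_0=|\operatorname{supp}(y)|$, and $[y]_s$ is the $(s+1)$-th largest of the numbers $|y_i|$. Eigenvectors may be complex.

Fix a rate $\alpha>0$. Write $\mathbb R^n=X^+\oplus X^-$, where $X^+$ and $X^-$ are the real spectral subspaces of $A$ for $|\lambda|\ge\alpha$ and $|\lambda|<\alpha$. Let $\Pi$ be the projection onto $X^+$ along $X^-$. It commutes with $A$, and $A$ is invertible on $X^+$.

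Let $N$ be the least positive integer such that $\lambda^N=\mu^N$ whenever $\lambda,\mu$ are nonzero eigenvalues of $A$ whose ratio is a root of unity. Then no ratio of two distinct nonzero eigenvalues of $A^N$ is a root of unity.

## III. The estimation problem under moving attacks

In this section $u=w=0$, so that

$$
y^{(t)}=CA^tx^{(0)}+\nu^{(t)}+e^{(t)}.\tag{2}
$$

Inputs and process noise return in Section IV.

### A. Error correction and hidden eigenvectors

A controller aiming at rate $\alpha$ has no need for the modes that already decay faster. We therefore ask the decoder only for $\Pi x^{(0)}$.

**Definition 2.** The model $\mathcal K$ is *$\alpha$-correctable after $T$ steps* if some map $D$ satisfies $D(y^{(0)},\dots,y^{(T-1)})=\Pi x^{(0)}$ for every $x^{(0)}$ and every admissible attack, when $\nu=0$.

**Definition 3.** A vector $z\in\mathbb C^n$ is *hidden* if there are $K,L\in\mathcal K$ with $\operatorname{supp}(CA^tz)\subset K_t\cup L_t$ for all $t\ge0$. Set

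$$
\sigma(\mathcal K)=\max\{|\mu|^{1/N}: A^Nv=\mu v\text{ for some hidden }v\ne0\},
$$

with $\sigma(\mathcal K)=0$ if there is no such $v$.

For $\mathrm{Mov}_q$, an eigenvector $v$ of $A^N$ is hidden exactly when $\|CA^tv\|_0\le2q$ for $t=0,\dots,N-1$.

The real and imaginary parts of a hidden vector are hidden. If $z$ is real and hidden, splitting $CA^tz$ between $K_t$ and $L_t\setminus K_t$ gives admissible attacks $e_a,e_b$ with

$$
CA^tz+e_b^{(t)}=e_a^{(t)}\quad\text{for all }t.\tag{3}
$$

**Proposition 1.** *For any attack model $\mathcal K$, the following are equivalent:*

*(i) $\mathcal K$ is $\alpha$-correctable after finitely many steps;*

*(ii) $\sigma(\mathcal K)<\alpha$;*

*(iii) there exist $T$, $\Gamma$ and a map $D$ into $X^+$ such that, for all data (2) with an admissible attack,*

$$
\|D(y^{(0)},\dots,y^{(T-1)})-\Pi x^{(0)}\|\le\Gamma\max_{t<T}\|\nu^{(t)}\|_\infty.
$$

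*When these hold, one can take $T=n$ for $\mathrm{Fix}_q$ and $T=\binom{n+2q}{2q+1}$ for $\mathrm{Mov}_q$.*

The proof rests on two lemmas. The first uses the Skolem–Mahler–Lech theorem [14] in the following form. *Let $\mu_1,\dots,\mu_s$ be nonzero complex numbers such that $\mu_i/\mu_j$ is not a root of unity for $i\ne j$. If the polynomials $P_j$ are not all zero, then $\sum_jP_j(k)\mu_j^k$ vanishes for only finitely many $k\in\mathbb N$.*

**Lemma 1.** *If a real hidden vector $z$ has $\Pi z\ne0$, then $\sigma(\mathcal K)\ge\alpha$.*

*Proof.* Fix a sensor $i$ and $0\le s<N$. For $k\ge n$, the sequence $C_iA^{s+Nk}z$ has the form $\sum_\mu P_\mu(k)\mu^k$, where $\mu$ runs over the nonzero eigenvalues of $A^N$. By the theorem, it is eventually zero or eventually nonzero. Hence, for $t_0$ large and $z'=A^{t_0}z$, the set $\operatorname{supp}(CA^tz')$ is $N$-periodic for $t\ge0$. The vector $z'$ is hidden by shift invariance, and $\Pi z'\neq0$.

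Let $V$ be the complex span of the vectors $A^{Nk}z'$, $k\ge0$. Every $v\in V$ satisfies

$$
\operatorname{supp}(CA^tv)\subset\bigcup_{k\ge0}\operatorname{supp}(CA^{t+Nk}z')=\operatorname{supp}(CA^tz'),
$$

so it is hidden. The space $V$ is invariant under $A^N$ and is not contained in the complexification of $X^-$. It therefore contains an eigenvector of $A^N$ whose eigenvalue has modulus at least $\alpha^N$. ∎

**Lemma 2.** *Let $z$ lie in an $A$-invariant subspace of dimension $d\ge1$. If $\|CA^tz\|_0\le2q$ for all $t<\binom{d+2q}{2q+1}$, then this holds for all $t$.*

*Proof.* The inequality at time $t$ says that $f(A^tz)=0$ for every product $f$ of $2q+1$ rows of $C$ with distinct indices. On the given subspace, the forms of degree $2q+1$ make up a vector space of dimension $\binom{d+2q}{2q+1}$. The map $f\mapsto f\circ A$ acts linearly on that space. By Cayley–Hamilton, each sequence $f(A^tz)$ satisfies a monic linear recurrence of that order. Its initial terms vanish, so all its terms do. ∎

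*Proof of Proposition 1.* **(i) ⇒ (ii):** If $\sigma(\mathcal K)\ge\alpha$, the real or imaginary part of a hidden eigenvector is a nonzero hidden $z\in X^+$. By (3), the initial states $0$ and $z$ can produce the same data. No decoder can return both.

**(ii) ⇒ (iii):** For $K,L\in\mathcal K$, put

$$
V_T(K,L)=\{z\in\mathbb R^n:C_iA^tz=0\text{ for }t<T,\ i\notin K_t\cup L_t\}.
$$

These subspaces decrease with $T$ and stabilize at a subspace of hidden vectors. By Lemma 1, that subspace lies in $\ker\Pi$.

The sets $\{(K,L):V_T(K,L)\subset\ker\Pi\}$ are open, since membership depends on a finite prefix. They increase with $T$ and cover the compact space $\mathcal K\times\mathcal K$. Hence one $T$ works for all pairs. For $\mathrm{Fix}_q$ and $\mathrm{Mov}_q$ the stated values work: every vector of $V_T(K,L)$ is then hidden, by Cayley–Hamilton and Lemma 2 respectively.

For each pair of prefixes, $\Pi z$ is thus a linear function of the readings that define $V_T(K,L)$. There are finitely many such pairs, so some $\Gamma_0$ satisfies

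$$
\|\Pi z\|\le\Gamma_0\max_{t<T,\ i\notin K_t\cup L_t}|C_iA^tz|\quad\text{for all }z,K,L.\tag{4}
$$

An empty maximum is read as zero.

Choose $\xi\in\mathbb R^n$ and $L\in\mathcal K$ minimizing $\max_{t<T,\,i\notin L_t}|y_i^{(t)}-C_iA^t\xi|$, and return $\Pi\xi$. The minimum is attained, being the best of finitely many linear programs. The true state and the true pattern $K$ show that it is at most $\varepsilon=\max_{t<T}\|\nu^{(t)}\|_\infty$. Therefore $|C_iA^t(\xi-x^{(0)})|\le2\varepsilon$ for $t<T$ and $i\notin K_t\cup L_t$. Now (4) gives (iii) with $\Gamma=2\Gamma_0$.

**(iii) ⇒ (i):** Take $\nu=0$. ∎

### B. Comparison with a fixed set of attacked sensors

Consider the condition

$$
\|Cv\|_0>2q\quad\text{whenever }Av=\lambda v,\ v\ne0,\ |\lambda|\ge\alpha.\tag{$S_q$}
$$

For $\alpha=1$ this is the detectability condition of [4].

Let $r$ be the largest number of distinct eigenvalues of modulus at least $\alpha$ whose pairwise ratios are roots of unity. Set $r=1$ if $X^+=0$.

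**Proposition 2.**

*(a) $\sigma(\mathrm{Fix}_q)<\alpha$ if and only if $(S_q)$ holds.*

*(b) Suppose every $K\in\mathcal K$ has $\limsup_{T\to\infty}\frac1T\sum_{t<T}|K_t|\le q$. Then $(S_{rq})$ implies $\sigma(\mathcal K)<\alpha$.*

*(c) Suppose $\mathcal K\subset\mathrm{Mov}_q$, and successive changes of each pattern are at least $2r-1$ steps apart. Then $(S_q)$ implies $\sigma(\mathcal K)<\alpha$.*

*Proof.* Suppose $A^Nv=\mu v$ with $|\mu|\ge\alpha^N$, where $v\neq0$ is hidden by $K,L$. The polynomial $X^N-\mu$ has simple roots. So $v=v_1+\dots+v_s$, where the $v_j$ are eigenvectors of $A$ for distinct $N$-th roots $\lambda_j$ of $\mu$, and $s\le r$.

If $C_iv_1\ne0$, the sequence $C_iA^tv=\sum_j\lambda_j^tC_iv_j$ cannot vanish at $r$ consecutive times, by the Vandermonde determinant. Hence

$$
\operatorname{supp}(Cv_1)\subset\bigcup_{\ell<r}(K_{t+\ell}\cup L_{t+\ell})\quad\text{for every }t.\tag{5}
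$$

In case (b), averaging cardinalities over $t=0,r,2r,\dots$ gives $\|Cv_1\|_0\le2rq$. This violates $(S_{rq})$.

In case (c), take $2r-1$ consecutive times on which $K$ is constant. The pattern $L$ changes at most once there, so both patterns are constant on some $r$ consecutive times. Then (5) gives $\|Cv_1\|_0\le2q$, violating $(S_q)$.

One direction of (a) follows from (c). For the other, an eigenvector violating $(S_q)$ is hidden for $\mathrm{Fix}_q$. ∎

In particular, **if $r=1$, the fixed-set condition already protects against arbitrary movement**. It even covers bursts that corrupt every sensor at once, provided the model has an average budget of $q$. Complex eigenvalues, multiple eigenvalues and Jordan blocks are all allowed.

The factor $r$ in (b) is optimal. Let $A$ be the cyclic permutation of order $n$, let $\alpha=1$, and measure each coordinate with $2q\geq 2$ sensors. Then $r=n$, and every eigenvector has $\|Cv\|_0=2rq$, so $(S_{rq-1})$ holds. Yet every coordinate vector is hidden for $\mathrm{Mov}_q$.

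The next result shows that $r=1$ is exactly the right condition on $A$.

**Proposition 3.** *If $r\ge2$, there exist a real matrix $C$ and an integer $q$ with $\sigma(\mathrm{Fix}_q)<\alpha\le\sigma(\mathrm{Mov}_q)$.*

*Proof.* Only eigenvalues of modulus at least $\alpha$ are used to choose $z$. If some nonreal $\lambda$ has $\lambda/\bar\lambda$ a root of unity, take $z=v+\bar v$, where $v$ is an eigenvector for $\lambda$. Otherwise, take distinct $\lambda_1,\lambda_2$ whose ratio is a root of unity. They are then both real, or both nonreal and not conjugate. Put $z=v_1+v_2$ for corresponding eigenvectors, chosen real in the real case.

In every case $z$ is an eigenvector of $A^N$. The space $U_t=\operatorname{span}_{\mathbb C}(A^tz,A^t\bar z)$ is $N$-periodic in $t$. Each of its nonzero vectors has components in at least two eigenspaces, so it contains no eigenvector of $A$.

Put $M=2nN$. For each $t<N$, choose a real basis $Q_1,Q_2,\dots$ of the annihilator of $U_t$, and include in $C$ the $M$ rows $\sum_la^{l-1}Q_l$, $a=1,\dots,M$. A vector outside $U_t$ is annihilated by fewer than $n$ of these rows, since their values are those of a nonzero polynomial in $a$.

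Set $2q=(N-1)M$. Every eigenvector $v$ of $A$ has $\|Cv\|_0\ge N(M-n)>2q$. On the other hand, $\|CA^tz\|_0\le2q$ for every $t$. ∎

### C. Computing the number of correctable errors

When $A$ has simple eigenvalues, $(S_q)$ involves at most $n$ vectors and can be checked in polynomial time [6]. Against moving attacks, simple eigenvalues do not make the problem easy.

**Proposition 4.** *Given an integer matrix $C$ and an integer $q$, deciding whether $\sigma(\mathrm{Mov}_q)<1$ is coNP-hard, even when $A$ is a cyclic permutation matrix.*

*Proof.* Khachiyan [15] proved that it is NP-complete to decide whether some $d$ of the integer row vectors $g_1,\dots,g_{p_0}\in\mathbb Z^d$, $p_0\geq d$, are linearly dependent. Start from such an instance.

Put $s_a=a+4da^2$ for $1\le a\le2d$, and $n=2s_{2d}+1$. The differences $s_a-s_b$ with $a\ne b$ are distinct modulo $n$. Indeed, congruent differences are equal as integers. Reduction modulo $4d$ then determines $a-b$, and the difference itself determines $a+b$.

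Let $A$ be the cyclic shift of $\mathbb R^n$, and let $f_j$ be the coordinate vectors. Let $U$ be the span of the $d$ vectors $f_{s_{2l-1}}+f_{s_{2l}}$. A nonzero vector of $U$ has at least two nonzero coordinates, all indexed by the $s_a$. As the differences are distinct, no nontrivial shift of that vector lies in $U$.

Let $Pz=(z_{s_2},z_{s_4},\dots,z_{s_{2d}})$, which maps $U$ bijectively onto $\mathbb R^d$. Let $Q_1,\dots,Q_{n-d}$ be rows with entries in $\{0,\pm1\}$ and common kernel $U$. With $M=2n^2p_0$, let $C$ have the $p=Mnp_0$ rows

$$
\Big(g_iP+\sum_{l=1}^{n-d}a^lQ_l\Big)A^j,\qquad 1\le i\le p_0,\quad0\le j<n,\quad1\le a\le M.
$$

Set $2q=p-Md$. This construction takes polynomial time.

Right multiplication by $A$ permutes the rows of $C$, and $A^N=I$. So $\sigma(\mathrm{Mov}_q)\geq1$ exactly when $Cz$ has at least $Md$ zero entries for some real $z\ne0$.

For $z\neq 0$, let $Z$ count the pairs $(i,j)$ with $A^jz\in U$ and $g_iPA^jz=0$. Each such pair contributes $M$ zeros. Each other pair contributes at most $n$, as its entries are values of a nonzero polynomial in $a$. The number of zeros therefore lies between $MZ$ and $MZ+n^2p_0<M(Z+1)$. It reaches $Md$ exactly when $Z\ge d$.

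At most one $j$ has $A^jz\in U$. Hence $Z\ge d$ is possible exactly when $d$ of the $g_i$ annihilate a common nonzero vector, that is, when they are dependent. ∎

### D. An efficient decoder: reading the modes at different times

The decoder of Proposition 1 searches over exponentially many patterns. For fixed attacks, [6] avoids the search by separating the modes within each sensor's record. That step fails when every record contains errors.

We separate the modes by their growth rates instead. The dominance of the largest mode at late times is already used in [1, Lemma 1]. Here we choose weights that make *every* group of modes dominant on its own time window.

Assume $X^+\ne0$ and $\sigma(\mathrm{Mov}_q)<\alpha$. Choose a decomposition $X^+=X_1\oplus\dots\oplus X_k$ into nonzero real $A$-invariant subspaces, with norms $\|\cdot\|_j$ such that

$$
a_j\|z\|_j\le\|Az\|_j\le b_j\|z\|_j\quad(z\in X_j),\qquad0<a_1\le b_1<a_2\le b_2<\dots<a_k\le b_k.\tag{6}
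$$

One can always take a spectral subspace for each eigenvalue modulus. A rescaled real Jordan basis makes $a_j,b_j$ arbitrarily close to that modulus, and equal to it if $A$ is diagonalizable. Nearby moduli may also be grouped together.

Let $g=\max_j\dim X_j$, and let $h$ be such that

$$
\text{every nonzero }z\in X_j\text{ has }\|CA^\ell z\|_0>2q\text{ for some }\ell<h\qquad(1\le j\le k).\tag{7}
$$

By Lemmas 1 and 2, $h=\binom{g+2q}{2q+1}\le(2q+2)^{g-1}$ always works. Define

$$
\delta=\min_{j,z}\max_{\ell<h}[CA^\ell z]_{2q},\qquad H=\max_{j,z}\max_{\ell<h}\|CA^\ell z\|_\infty,\qquad G=(g+2)H/\delta,
$$

where $z$ ranges over the unit sphere of $X_j$. By (7) and compactness, $\delta>0$. The number $G$ serves as a condition number.

**1) Decoding one block.** Given $y^{(0)},\dots,y^{(h-1)}$, consider the $ph$ functionals $C_iA^\ell$ on $X_j$. For each basis of the dual space chosen among them, compute the vector $\xi\in X_j$ that matches the corresponding readings. Let $D_j$ return a candidate minimizing the score

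$$
\max_{\ell<h}\,[y^{(\ell)}-CA^\ell\xi]_q.
$$

This is a variant of least-median regression [16].

**Lemma 3.** *Suppose $y^{(\ell)}=CA^\ell z+\nu^{(\ell)}+e^{(\ell)}$ for $\ell<h$, with $z\in X_j$, $\|\nu^{(\ell)}\|_\infty\le\varepsilon$ and $\|e^{(\ell)}\|_0\le q$. Then $\|D_j(y)-z\|_j\le(g+2)\varepsilon/\delta$.*

*Proof.* By (7), the unattacked functionals span the dual of $X_j$. Choose among them a basis of largest absolute determinant. By Cramer's rule, every unattacked functional is a combination of this basis with coefficients of modulus at most one.

Let $\xi$ be the candidate for this basis. Each basis functional has modulus at most $\varepsilon$ on $\xi-z$, so each unattacked functional has modulus at most $g\varepsilon$ on it. The score of $\xi$, and hence that of $D_j(y)$, is at most $(g+1)\varepsilon$.

At each time, all but at most $2q$ sensors are therefore unattacked and have residual at most $(g+1)\varepsilon$ for $D_j(y)$. Thus $[CA^\ell(D_j(y)-z)]_{2q}\le(g+2)\varepsilon$ for all $\ell<h$. The definition of $\delta$ finishes the proof. ∎

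**2) Combining the blocks.** Given $0<\eta<1$, set

$$
\Delta_j=\left\lceil\frac{2\log(1+2G/\eta)}{\log(a_{j+1}/b_j)}\right\rceil,\qquad t_1=0,\qquad t_{j+1}=t_j+\Delta_j,\qquad T=t_k+h.\tag{8}
$$

For a current guess $\xi\in X^+$, define one *sweep* by

$$
\mathcal S(\xi;y)=\xi+\sum_{j=1}^kA^{-t_j}D_j\Big(\big(y^{(t_j+\ell)}-CA^{t_j+\ell}\xi\big)_{\ell<h}\Big),
$$

with inverses taken on $X^+$. Each block has at most $(ph)^g$ candidates, and each candidate costs $O(ph\dim X_j)$ operations. With the matrices precomputed, a sweep therefore costs $O(n^2ph+n(ph)^{g+1})$ arithmetic operations and comparisons.

Put $W_1=1$ and $W_{j+1}=W_j(a_{j+1}b_j)^{\Delta_j/2}$. For $z=\sum_jz_j$ with $z_j\in X_j$, define the norm

$$
\|z\|_*=\max_j\|A^{t_j}z_j\|_j/W_j.
$$

By (6), $\|Az\|_*\le b_k\|z\|_*$.

**Proposition 5.** *Suppose $y^{(t)}=CA^tz+\nu^{(t)}+e^{(t)}$ for $t<T$, with $z\in X^+$, $\|\nu^{(t)}\|_\infty\le\varepsilon$ and $\|e^{(t)}\|_0\le q$. Then, for every $\xi\in X^+$,*

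$$
\|\mathcal S(\xi;y)-z\|_*\le\eta\|\xi-z\|_*+\frac{(g+2)\,\varepsilon}{\delta\min_jW_j}.
$$

*Proof.* Let $\zeta=z-\xi$, $\zeta'=z-\mathcal S(\xi;y)$ and $\theta=\eta/(2G+\eta)$. By (8), $(b_i/a_{i+1})^{\Delta_i/2}\le\theta$ for each $i$.

If $l>j$, then $a_l\ge a_{i+1}$ for $j\le i<l$. The lower bound in (6) gives

$$
\frac{\|A^{t_j}\zeta_l\|_l}{W_j}\le\frac{W_l}{W_j\,a_l^{\,t_l-t_j}}\|\zeta\|_*=\|\zeta\|_*\prod_{i=j}^{l-1}\Big(\frac{\sqrt{a_{i+1}b_i}}{a_l}\Big)^{\Delta_i}\le\theta^{l-j}\|\zeta\|_*.
$$

If $l<j$, then $b_l\le b_i$ for $l\le i<j$. The upper bound in (6) gives

$$
\frac{\|A^{t_j}\zeta_l\|_l}{W_j}\le\frac{W_l\,b_l^{\,t_j-t_l}}{W_j}\|\zeta\|_*=\|\zeta\|_*\prod_{i=l}^{j-1}\Big(\frac{b_l}{\sqrt{a_{i+1}b_i}}\Big)^{\Delta_i}\le\theta^{j-l}\|\zeta\|_*.
$$

Since $2\theta/(1-\theta)=\eta/G$, summing yields

$$
\sum_{l\ne j}\|A^{t_j}\zeta_l\|_l\le\frac\eta G\,W_j\|\zeta\|_*.
$$

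The data passed to $D_j$ are

$$
CA^\ell(A^{t_j}\zeta_j)+\Big(\nu^{(t_j+\ell)}+\sum_{l\ne j}CA^\ell A^{t_j}\zeta_l\Big)+e^{(t_j+\ell)},\qquad\ell<h.
$$

The middle term has sup norm at most $\varepsilon+H\eta W_j\|\zeta\|_*/G$. Treating it as noise in Lemma 3 gives

$$
\|A^{t_j}\zeta_j'\|_j\le(g+2)\varepsilon/\delta+\eta W_j\|\zeta\|_*.
$$

Divide by $W_j$ and maximize over $j$. ∎

Without noise, repeated sweeps converge geometrically to the true state, whatever the size and location of the attacks. For typical plants the blocks are very small.

**Proposition 6.** *For almost every $(A,C)$ and every $q<p/2$, one has $\sigma(\mathrm{Mov}_q)=0$, and one can take $g\le2$ and $h=2$ for every $\alpha$.*

*Proof.* Almost every $A$ has simple nonzero eigenvalues. Near such a matrix, the eigenvalues are real-analytic functions of the entries. For distinct nonconjugate $\lambda,\mu$, the function $|\lambda|^2-|\mu|^2$ is nonconstant, as one sees by rescaling $A$ on the real spectral subspace of $\lambda$. Its zero set has measure zero. So, for almost every $A$, each modulus belongs to one real eigenvalue or one conjugate pair.

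Fix such an $A$. For almost every $C$, no row vanishes on a one-dimensional block. Likewise, on each two-dimensional block the $2p$ functionals $C_i,C_iA$ are pairwise independent for almost every $C$. Indeed, each relevant determinant is a nonzero polynomial in $C$; for the pair $C_i,C_iA$ this uses the absence of real eigenvectors in the block.

A nonzero vector $z$ in a block is then annihilated by at most one of these functionals. So $Cz$ or $CAz$ has full support, which is (7) with $h=2$. The real and imaginary parts of an eigenvector of $A^N$ lie in a single block, so no such eigenvector is hidden. ∎

## IV. The control problem with output feedback

We return to (1). Let $\rho(A,B)$ be the largest modulus of an uncontrollable eigenvalue, or zero if $(A,B)$ is controllable.

### A. Some properties

For $\beta>0$, put

$$
\Phi_\beta(t)=\beta^t\|x^{(0)}\|+\sum_{s=0}^t\beta^{t-s}\big(\|w^{(s)}\|+\|\nu^{(s)}\|\big).
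$$

Call a signal *dominated* if its norm at time $t$ is at most $\kappa\Phi_\beta(t)$. Here and below, $\kappa$ denotes a constant independent of time, initial state, noise and attack. The inequality $\Phi_\beta(s)\le\beta^{s-t}\Phi_\beta(t)$ for $s\le t$ has two consequences.

* **(P1)** Fixed linear combinations and bounded delays of dominated signals are dominated.
* **(P2)** Suppose $f$ starts from a dominated value and satisfies $\|f^{(t)}\|\le\beta'\|f^{(t-1)}\|+\kappa\Phi_\beta(t)$ in some norm, with $\beta'<\beta$. Then $f$ is dominated, by summing a geometric series of ratio $\beta'/\beta$.

In an adapted norm, (P2) covers every linear recursion with a dominated input and spectral radius below $\beta$.

Known inputs can be removed from a window of data. For $t\ge T-1$, let $s=t-T+1$ and

$$
\tilde y^{(\ell)}=y^{(s+\ell)}-C\sum_{i<\ell}A^{\ell-1-i}Bu^{(s+i)},\qquad0\le\ell<T.\tag{9}
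$$

These data have the form (2), with initial state $x^{(s)}$. Their attack $e^{(s+\ell)}$ is admissible by shift invariance. Their noise is $\nu^{(s+\ell)}+C\sum_{i<\ell}A^{\ell-1-i}w^{(s+i)}$, whose norm is at most $\kappa\Phi_\beta(t)$ by (P1).

### B. Main result: separation of estimation and control at every rate

**Theorem 1.** *Let $(A,B,C)$ be any system, $\mathcal K$ any attack model, and $\alpha>0$. The following are equivalent:*

*(i) Some output-feedback law gives $\alpha^{-t}x^{(t)}\to0$ for every initial state and admissible attack, when $w=\nu=0$.*

*(ii) $\rho(A,B)<\alpha$, and $\mathcal K$ is $\alpha$-correctable after finitely many steps.*

*(iii) $\max\{\rho(A,B),\sigma(\mathcal K)\}<\alpha$.*

*(iv) There is a law $u^{(t)}=F\hat x^{(t)}$, where $F$ is linear and $\hat x^{(t)}$ is a causal estimate of $\Pi x^{(t)}$, such that for some $\kappa$ and $0<\beta<\alpha$,*

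$$
\|x^{(t)}\|+\|\hat x^{(t)}-\Pi x^{(t)}\|\le\kappa\,\Phi_\beta(t)
$$

*for all times, initial states, noises and admissible attacks.*

*Proof.* **(ii) ⇔ (iii)** is Proposition 1, and **(iv) ⇒ (i)** is immediate.

**(i) ⇒ (iii):** Let $f\neq0$ be a row vector with $fA=\lambda f$ and $fB=0$. Then $fx^{(t)}=\lambda^tfx^{(0)}$ under every law. Choosing a real $x^{(0)}$ with $fx^{(0)}\ne0$ shows that $|\lambda|<\alpha$.

Now suppose $\sigma(\mathcal K)\ge\alpha$. Then some hidden eigenvector $v$ of $A^N$ has $\alpha^{-t}A^tv\not\to0$. The same holds for its real or imaginary part, which we call $z$.

As in [1], compare two executions, with the attacks from (3). The first starts at $0$ under $e_a$, and the second starts at $z$ under $e_b$. By induction on $t$, they have the same outputs and inputs, and their states differ by $A^tz$. They cannot both satisfy (i).

**(iii) ⇒ (iv):** The pair $(A|_{X^+},\Pi B)$ is controllable, because an uncontrollable left eigenvector $f$ of this pair would give the uncontrollable left eigenvector $f\Pi$ of $(A,B)$. Choose $F:X^+\to\mathbb R^m$ making $A+\Pi BF$ nilpotent on $X^+$. The matrix $A+BF\Pi$ agrees with $A$ on $X^-$ and is nilpotent modulo $X^-$. Its spectral radius is therefore below $\alpha$. Fix $\beta<\alpha$ larger than both this radius and $\alpha/2$.

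Take $T$ and $D$ from Proposition 1(iii). For $t<T-1$, set $\hat x^{(t)}=0$. During these finitely many steps the input is zero, and the state and estimation error are dominated.

For $t\ge T-1$, let $s=t-T+1$, compute $\xi^{(s)}=D(\tilde y)$ from (9), and set

$$
\hat x^{(t)}=A^{T-1}\xi^{(s)}+\Pi\sum_{i<T-1}A^{T-2-i}Bu^{(s+i)}.\tag{10}
$$

Proposition 1 gives

$$
\|\xi^{(s)}-\Pi x^{(s)}\|\le\kappa\Phi_\beta(t).\tag{11}
$$

It follows from (P1) that

$$
\hat x^{(t)}-\Pi x^{(t)}=A^{T-1}(\xi^{(s)}-\Pi x^{(s)})-\Pi\sum_{i<T-1}A^{T-2-i}w^{(s+i)}
$$

is dominated. Finally,

$$
x^{(t+1)}=(A+BF\Pi)x^{(t)}+BF(\hat x^{(t)}-\Pi x^{(t)})+w^{(t)},
$$

so $x$ is dominated by (P2). ∎

The infimum of the achievable rates is thus exactly

$$
\max\{\rho(A,B),\ \sigma(\mathcal K)\}.
$$

The gain $F$ does not depend on the sensors or the attack model. The decoder depends neither on $F$ nor on any noise bound.

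The theorem of [1] is a special case. If its hypothesis holds at rate $\alpha_0$, choose $\alpha_0<\alpha\le\min|\lambda(A)|$. Then (i) holds for $\mathrm{Fix}_q$ and $\Pi=I$, so the entire state can be decoded after $n$ steps.

Against moving attacks, the search over patterns can be replaced by one sweep per time step.

**Theorem 2.** *Suppose the conditions of Theorem 1 hold for $\mathrm{Mov}_q$, and $X^+\ne0$. Take $g,h,G$ as in Section III-D, and put*

$$
T=h+\sum_{j=1}^{k-1}\left\lceil\frac{2\log(1+4Gb_k/\alpha)}{\log(a_{j+1}/b_j)}\right\rceil.
$$

*Then (iv) is achieved by a recursive controller that stores $O(n)$ numbers besides the last $T$ inputs and outputs. After precomputation, it uses*

$$
O\big(Tn(n+m)+n^2ph+n(ph)^{g+1}\big)
$$

*arithmetic operations and comparisons per step.*

*For almost every $(A,B,C)$, the conditions of Theorem 1 hold for all $\alpha>0$ with $q=\lceil p/2\rceil-1$, and the cost is $O(Tn(n+m)+n^2p+np^3)$.*

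*Proof.* Keep $F$, $\beta$ and formula (10). Use the sweep with $\eta=\alpha/(2b_k)$. Since $b_k\ge\alpha$, we have $\eta\le1/2$, and (8) gives the stated $T$.

Simulate the part of the state in $X^-$ by

$$
\chi^{(0)}=0,\qquad\chi^{(s+1)}=A\chi^{(s)}+(I-\Pi)Bu^{(s)}.
$$

The error $(I-\Pi)x-\chi$ evolves under $A|_{X^-}$ with input $(I-\Pi)w$, so it is dominated by (P2). Consequently, the data $\bar y^{(\ell)}=\tilde y^{(\ell)}-CA^\ell\chi^{(s)}$ satisfy the hypothesis of Proposition 5, with $z=\Pi x^{(s)}$ and $\varepsilon\le\kappa\Phi_\beta(t)$.

Define

$$
\xi^{(s)}=\mathcal S\big(A\xi^{(s-1)}+\Pi Bu^{(s-1)};\ \bar y\big),
$$

with first argument zero when $s=0$. Proposition 5 gives (11) for $s=0$. For $s\ge1$, we have $\Pi x^{(s)}=A\Pi x^{(s-1)}+\Pi Bu^{(s-1)}+\Pi w^{(s-1)}$. Proposition 5 and the identity $\eta b_k=\alpha/2$ then give

$$
\|\xi^{(s)}-\Pi x^{(s)}\|_*\le\frac\alpha2\|\xi^{(s-1)}-\Pi x^{(s-1)}\|_*+\kappa\Phi_\beta(t).
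$$

As $\alpha/2<\beta$, (P2) yields (11) for every $s$. The rest of the proof of Theorem 1 applies unchanged.

The input sums in (9) and (10) cost $O(Tn(n+m))$ operations. Only the at most $kh$ output vectors used by the sweep must be formed, at cost $O(n^2ph)$. Adding one sweep gives the stated count. The last assertion follows from Proposition 6, since almost every pair $(A,B)$ is controllable. ∎

*Remark.* The exceptional eigenvalue ratios matter even in dimension two. Let $B=I$, measure each coordinate twice, and take

$$
A=\begin{pmatrix}0&2\\2&c\end{pmatrix}.
$$

Every eigenvector is seen by all four sensors, so every positive rate is achievable against one fixed attacked sensor. If $c\ne0$, the eigenvalues have different moduli, and the same is true against one moving attack. If $c=0$, the vector $(1,0)$ is hidden and $\sigma(\mathrm{Mov}_1)=2$. One corrupted reading per step then defeats every stabilizing law.

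## V. Conclusion

We proved that estimation and control separate at every decay rate, for every closed shift-invariant model of sensor attacks. The best rate is determined by the uncontrollable eigenvalues and the hidden eigenvectors of $A^N$. Movement can change this rate only when two distinct eigenvalues have a ratio that is a root of unity. For almost every plant, a recursive controller tolerates any changing minority of attacked sensors without searching over attack patterns.

Several questions remain. The operation counts assume exact real arithmetic. The window in Theorem 2 lengthens as the gaps between blocks close, and the noise gain $\kappa$, which we have not optimized, may grow exponentially with that window. Proposition 4 concerns testing resilience, so it leaves open whether a resilient plant with many eigenvalues of equal modulus can be decoded efficiently. Attacks on actuators are not treated here.

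## References

[1] H. Fawzi, P. Tabuada, and S. Diggavi, "Secure estimation and control for cyber-physical systems under adversarial attacks," *IEEE Trans. Autom. Control*, vol. 59, no. 6, 2014. arXiv:1205.5073.

[2] Y. Shoukry and P. Tabuada, "Event-triggered state observers for sparse sensor noise/attacks," arXiv:1309.3511.

[3] M. S. Chong, M. Wakaiki, and J. P. Hespanha, "Observability of linear systems under adversarial attacks," *Proc. American Control Conference*, 2015.

[4] Y. Nakahira and Y. Mo, "Attack-resilient $\mathcal H_2$, $\mathcal H_\infty$, and $\ell_1$ state estimator," arXiv:1803.07053.

[5] T. Yang, C. Murguia, M. Kuijper, and D. Nešić, "An unknown input multiobserver approach for estimation and control under adversarial attacks," *IEEE Trans. Control Netw. Syst.*, 2021.

[6] Y. Mao, A. Mitra, S. Sundaram, and P. Tabuada, "On the computational complexity of the secure state-reconstruction problem," arXiv:2101.01827.

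[7] L. Ballotta et al., "Sparsity in control problems: Recent trends and open challenges," arXiv:2610.09787.

[8] Y. H. Chang, Q. Hu, and C. J. Tomlin, "Secure estimation based Kalman filter for cyber-physical systems against adversarial attacks," arXiv:1512.03853.

[9] A. Kircher, L. Bako, E. Blanco, and M. Benallouch, "An optimization framework for resilient batch estimation in cyber-physical systems," arXiv:1906.01714.

[10] X. He, X. Ren, H. Sandberg, and K. H. Johansson, "How to secure distributed filters under sensor attacks," arXiv:2004.05409.

[11] S. Y. Park and A. Sahai, "Intermittent Kalman filtering: Eigenvalue cycles and nonuniform sampling," arXiv:1308.6107.

[12] S. Y. Park and A. Sahai, "Intermittent Kalman filtering with adversarial erasures: Eigenvalue cycles again," *Proc. IEEE Conference on Decision and Control*, 2013.

[13] R. M. Jungers, A. Kundu, and W. P. M. H. Heemels, "Observability and controllability analysis of linear systems subject to data losses," arXiv:1609.05840.

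[14] C. Lech, "A note on recurring series," *Ark. Mat.*, vol. 2, pp. 417–421, 1953. See also G. Everest, A. van der Poorten, I. Shparlinski, and T. Ward, *Recurrence Sequences*, AMS, 2003, ch. 2.

[15] L. Khachiyan, "On the complexity of approximating extremal determinants in matrices," *J. Complexity*, vol. 11, pp. 138–153, 1995.

[16] P. J. Rousseeuw, "Least median of squares regression," *J. Amer. Statist. Assoc.*, vol. 79, pp. 871–880, 1984.
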